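# Near-maximal violation of entropic Leggett-Garg inequalities in a maximally mixed state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a maximally mixed state can violate the three-time entropic Leggett-Garg inequality. If the last measurement has $d$ outcomes, no theory allows a violation above $\log d$ bits. We prove that the quantum supremum is $\log d-\Theta(\log\log d)$, with the coefficient of $\log\log d$ between 4 and 5. If instead one nondegenerate observable of a $D$-level system is recorded in full at every time, the violation can reach $0.552\log D$ for large $D$, against the fraction $0.134$ obtained with the spin-1/2 rotor. Both constructions carry over to the entropic Bell inequality for maximally entangled states.

---

Local realism and macrorealism both require that separately measured statistics be marginals of one joint distribution. Bell inequalities test this for distant systems, and Leggett-Garg (LG) inequalities [1] test it for one system at several times. Once quantum theory is known to fail such a test, the next question is by how much it can fail.

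Entropic tests suit this question because their form does not depend on the number of outcomes. Braunstein and Caves (BC) [2] introduced them for spatial correlations, and a temporal version appears in work of Morikoshi [3]. Usha Devi, Karthik, Sudha and Rajagopal [4] formulated entropic LG inequalities and showed that a maximally mixed spin-$s$ rotor violates them. For three times and $s=1/2$ the violation is about $0.134$ bits, and it has been observed in nuclear spins [5]. In units of $\log(2s+1)$ it decreases with $s$, which was read as the emergence of macrorealism. Independent copies of a spin increase the number of bits but leave this fraction unchanged.

More recently, Cai *et al.* [6] found that entropic violations by the maximally mixed rotor stay bounded at large spin for generic times. The maximal violations they report at special times concern different inequalities, involving entropies of three or more outcomes. Budroni and Emary [7] approached the algebraic maximum of the *correlation* LG inequality, using a pure initial state. For the BC inequality, qubits give about $0.237$ bits [2,8], while post-quantum nonsignaling correlations reach the algebraic maximum [9].

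In this paper we show that the maximally mixed state nearly attains the algebraic maximum of the inequality of Ref. [4], and we find the order of the remaining gap. We then treat the narrower setting in which the same nondegenerate observable is recorded at all times. To our knowledge, both results exceed all earlier violations of this inequality by that state.

We first fix the setting. Logarithms are to base 2 and $\hbar=1$. For outcomes $Q_1,\dots,Q_n$ at successive times, macrorealism implies [4]

$$\Delta_n\equiv H(Q_n|Q_1)-\sum_{k=1}^{n-1}H(Q_{k+1}|Q_k)\le 0. \tag{1}$$

Each entropy comes from an experiment in which only that pair is measured. If $Q_n$ has at most $d$ values, then $\Delta_n\le\log d$ in any theory.

For the state $I/D$ and projective measurements $\{X_a\}$, $\{Y_b\}$ in the Heisenberg picture,

$$P(a,b)=\tau(X_aY_b),\qquad \tau=\mathrm{Tr}/D. \tag{2}$$

Averaged over outcomes, no measurement changes this state, so all the pair distributions have consistent marginals. Let $V_n(d)$ be the supremum of $\Delta_n$ over all finite $D$ and all projective measurements of which the last has at most $d$ outcomes. Any such sequence can be realized with one time-independent Hamiltonian, equal time steps and one observable, whose readings are binned differently at different times [10]. Our main result is that, as $d\to\infty$,

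$$\log d-5\log\log d-O(1)\;\le\;V_3(d)\;\le\;\log d-4\log\log d+4\log\log\log d+O(1). \tag{3}$$

Repeating a measurement adds a vanishing term to (1). Hence $V_n(d)=\log d-O(\log\log d)$ for every $n\ge3$.

Both bounds rest on lists of likely outcomes. Let $a,b,c$ be the outcomes of three measurements. Assign to each $a$ a set $\mathcal A(a)$ of values of $b$, and to each $b$ a set $\mathcal B(b)$ of values of $c$. Put $\mathcal C(a)=\bigcup_{b\in\mathcal A(a)}\mathcal B(b)$ and

$$\epsilon_1=P[b\notin\mathcal A(a)],\qquad \epsilon_2=P[c\notin\mathcal B(b)],\qquad \eta=P[c\in\mathcal C(a)]. \tag{4}$$

A joint distribution would force $\epsilon_1+\epsilon_2+\eta\ge1$. We claim that for any three quantum measurements and any lists,

$$V_3(d)\ge(1-\epsilon_1-\epsilon_2-\eta)\log d-H(b|a)-H(c|b). \tag{5}$$

The idea of using classical randomness to turn a probabilistic violation into an entropic one is due to Chaves [11]. The following encoding makes the resulting violation large.

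Adjoin a static, maximally mixed $d$-level cell for each possible value of $c$. The cell contents $r_c\in\mathbb Z_d$ are uniform, mutually independent and independent of the original outcomes. Define three projective measurements on the enlarged system:

- $Q_1$ reports $a$, and the whole array $r$ up to the addition of one common constant to all cells outside $\mathcal C(a)$.
- $Q_2$ reports $b$ and the contents of the cells in $\mathcal B(b)$.
- $Q_3$ reports only $r_c$, and so has $d$ outcomes.

Since (2) is additive in each projector, their pair statistics are those of the corresponding functions of $r$ and the original pair of outcomes.

Given $Q_1$, only one uniform symbol of the array is unknown, and every cell outside $\mathcal C(a)$ depends on it. Thus
$$H(Q_3|Q_1)\ge H(Q_3|Q_1,c)=(1-\eta)\log d.$$
If $b\in\mathcal A(a)$, then $Q_1$ and $b$ determine $Q_2$. Otherwise they leave at most $d$ possibilities, however large $\mathcal B(b)$ is. Therefore $H(Q_2|Q_1)\le H(b|a)+\epsilon_1\log d$. Likewise $Q_2$ and $c$ determine $Q_3$ when $c\in\mathcal B(b)$, so $H(Q_3|Q_2)\le H(c|b)+\epsilon_2\log d$. This proves (5).

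Precessing spins already give the correct order in (3). Take $N$ spin-1/2 particles with Hamiltonian $\omega S_y$, measure each along $z$, and choose the time step so that $\sin^2(\omega\Delta t/2)=1/8$. Each spin flips independently, with probability $1/8$ over one step and $7/16$ over two. Let both lists be Hamming balls of radius $3N/16$. Hoeffding's inequality gives $\epsilon_1,\epsilon_2,\eta\le e^{-N/128}$, and so

$$V_3(d)\ge(1-3e^{-N/128})\log d-2N. \tag{6}$$

With $N=\lceil128\ln\log d\rceil$, this is $\log d-O(\log\log d)$.

We proceed to obtain the coefficient 5 from finite geometry. Let $q$ be a power of 2, and let $K\subset F$ be the fields with $q$ and $q^2$ elements. The Hilbert space consists of functions on the plane $F^2$ and has dimension $q^4$. The second measurement reads the point $b\in F^2$. The first will be built from arcs and the third from lines.

Choose $\nu\in F$ with $t^2+t+\nu$ irreducible. Then $f(v)=v_1^2+v_1v_2+\nu v_2^2$ vanishes only at $v=0$, and its polar form is $[v,w]=v_1w_2+v_2w_1$. The map $T(t)=t+t^q$ from $F$ onto $K$ is $K$-linear with kernel $K$. For $\mu\in F^*$ put

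$$f_\mu(v)=T(\mu f(v)),\qquad [v,w]_\mu=T(\mu[v,w]),\qquad \Omega_\mu=\{v:f_\mu(v)=0\}.$$

The set $\Omega_\mu$ is one of Denniston's maximal arcs [12]: *every line meets it in $0$ or $q$ points*. To see this, write $f(v+tw)=f(v)+t[v,w]+t^2f(w)$ with $w\ne0$. If $[v,w]=0$, then $\mu f$ takes every value once on the line, which gives $q$ points. Otherwise the line misses the origin, and $\mu f$ covers twice the nontrivial coset of an additive subgroup of index two. That coset contains either none or half of $K$.

Counting along the $q^2+1$ lines through the origin gives $|\Omega_\mu|=q^3-q^2+q$. The density $\beta=|\Omega_\mu|/q^4$ thus satisfies $q-1\le\beta q^2\le q$. We now construct an orthonormal basis close to the vectors

$$\psi_{\mu,u}=q^{-3/2}\,(1_{u+\Omega_\mu}-\beta), \tag{7}$$

which are orthogonal to the constants.

Let $\chi$ be a nontrivial additive character of $K$. For each $\mu$, the functions $e_{\mu,w}(v)=q^{-2}\chi([v,w]_\mu)$ form an orthonormal basis, and $1_{\Omega_\mu}=q^{-1}\sum_{s\in K}\chi(sf_\mu)$. Every $s\in K^*$ is a square, so $\sum_v\chi(sf_\mu(v))$ is the same for all $s\neq0$. The value of $|\Omega_\mu|$ fixes this sum to be $-q^2$. The shift $v\to v+w/s$ then gives
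$$\sum_v\chi\big(sf_\mu(v)+[v,w]_\mu\big)=-q^2\chi\big(f_\mu(w)/s\big).$$
Summing over $s$, we find for $w\ne0$

$$\langle e_{\mu,w}|\psi_{\mu,u}\rangle=q^{-3/2}\chi([u,w]_\mu)\,\big(q^{-1}-1_{\Omega_\mu}(w)\big). \tag{8}$$

Fix a nonzero $w_0\in\Omega_\mu$ and let $E_\mu=\{u:[u,w_0]_\mu=0\}$. This subgroup has $q^3$ elements, and its annihilator is $Kw_0$. For $t\in K$ we have $f_\mu(w+tw_0)=f_\mu(w)+t[w,w_0]_\mu$, so each coset of $Kw_0$ outside $E_\mu$ contains exactly one point of $\Omega_\mu$. Hence $\Omega_\mu\setminus E_\mu$ has $q^3-q^2$ points, which define distinct characters of $E_\mu$, and $|\Omega_\mu\cap E_\mu|=q$. For $u\in E_\mu$ set

$$\phi_{\mu,u}=-q^{-3/2}\sum_{w\in\Omega_\mu\setminus E_\mu}\chi([u,w]_\mu)\,e_{\mu,w}. \tag{9}$$

By (8), $\|\psi_{\mu,u}-\phi_{\mu,u}\|^2\le q^4q^{-5}+q\,q^{-3}\le2/q$. By orthogonality of characters, $\sum_u|\phi_{\mu,u}\rangle\langle\phi_{\mu,u}|$ is a projector of rank $q^3-q^2$. Moreover $e_{\mu,w}=e_{1,\mu w}$, and $f(\mu w)\in\mu K^*$ for every $w$ in (9). Projectors belonging to different cosets $\mu K^*$ are therefore orthogonal.

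Let $\mu$ run over representatives of $q$ of the $q+1$ cosets, so that there are $q^4$ labels $a=(\mu,u)$. The square matrix with columns $\phi_a$ is a partial isometry of rank $q^4-q^3$. It extends to a unitary at squared Frobenius distance $q^3$. The columns $\xi_a$ of this unitary define the first measurement, and

$$\Big(q^{-4}\sum_a\|\xi_a-\psi_a\|^2\Big)^{1/2}\le\frac{1+\sqrt2}{\sqrt q}\le\frac3{\sqrt q}. \tag{10}$$

The third measurement is labeled by the $q^4$ nonvertical lines $c$. If $c$ has slope $m$, let $c^*$ be the vertical line $v_1=m$, and put

$$\zeta_c=q^{-1}(1_c-q^{-2})+q^{-2}\,1_{c^*}. \tag{11}$$

Then $\langle\zeta_c|\zeta_{c'}\rangle=q^{-2}(|c\cap c'|-1+\delta_{mm'})=\delta_{cc'}$, so these vectors form an orthonormal basis.

Take $\mathcal A(a)=u+\Omega_\mu$, and let $\mathcal B(b)$ be the $q^2$ nonvertical lines through $b$. The part of $\zeta_c$ off the line $c$ has norm at most $2/q$. The part of $\psi_a$ outside $\mathcal A(a)$ has norm at most $q^{-1/2}$. A line $c\in\mathcal C(a)$ meets the arc, hence does so in exactly $q$ points, and

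$$|\langle\zeta_c|\psi_a\rangle|\le q^{-5/2}|q-\beta q^2|+q^{-7/2}q\le2q^{-5/2}.$$

The part of $\psi_a$ along all such $\zeta_c$ thus has norm at most $2q^{-1/2}$. Combining these estimates with (10),

$$\epsilon_1\le16/q,\qquad\epsilon_2\le4/q^2,\qquad\eta\le25/q. \tag{12}$$

Conditioning on whether an outcome lies in its list gives
$$H(b|a)\le1+(3+4\epsilon_1)\log q,\qquad H(c|b)\le1+(2+4\epsilon_2)\log q.$$
Choosing $\log d\le q<2\log d$ in (5) proves the lower bound in (3).

We turn to the upper bound. Let $\{X_a\},\{Y_b\},\{Z_c\}$ be arbitrary projective measurements, with lists satisfying $|\mathcal A(a)|\le L_1$ and $|\mathcal B(b)|\le L_2$. We first show that small errors in (4) require long lists:

$$1-\epsilon_1-\epsilon_2-\sqrt{\epsilon_1\epsilon_2}\;\le\;\sqrt\eta\,\Big(1+\sqrt{\min(L_1\epsilon_2,\,L_2\epsilon_1)}\Big). \tag{13}$$

Write $\|M\|_\tau^2=\tau(M^\dagger M)$. Let $A_a$, $B_b$, $C_a$ be the projectors onto the outcomes in $\mathcal A(a)$, $\mathcal B(b)$, $\mathcal C(a)$. Define $S'=\sum_aX_aA_a$ and $S=\sum_bY_bB_b$. Then

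$$\tau(I-S')=\|I-S'\|_\tau^2=\epsilon_1,\qquad\tau(I-S)=\|I-S\|_\tau^2=\epsilon_2.$$

Since $\tau(S'S)=1-\epsilon_1-\epsilon_2+\tau[(I-S')(I-S)]$, the Cauchy-Schwarz inequality shows that $|\tau(S'S)|$ is at least the left side of (13). On the other hand $A_aS=A_aSC_a$, so

$$|\tau(S'S)|=\Big|\sum_a\tau(X_aA_aS\,C_aX_a)\Big|\le\Lambda\sqrt\eta,\qquad\Lambda^2=\sum_a\|X_aA_aS\|_\tau^2. \tag{14}$$

We bound $\Lambda$ in two ways. First, $A_aS=A_a-\sum_{b\in\mathcal A(a)}Y_b(I-B_b)$, and

$$\sum_a\Big\|\sum_{b\in\mathcal A(a)}X_aY_b(I-B_b)\Big\|_\tau^2\le L_1\sum_{a,b}\|X_aY_b(I-B_b)\|_\tau^2=L_1\epsilon_2.$$

This gives $\Lambda\le1+\sqrt{L_1\epsilon_2}$. Second, $\|S\|_\tau\le1$, and

$$S^\dagger S=\sum_bB_bY_bB_b\le L_2\sum_b\sum_{c\in\mathcal B(b)}Z_cY_bZ_c\le L_2I.$$

Writing $A_aS=S-(I-A_a)S$ now gives $\Lambda\le1+\sqrt{L_2\epsilon_1}$. This proves (13).

Suppose that $c$ has at most $d$ values, and put $\ell=\log d$. The gap

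$$G=\ell-\Delta_3=[\ell-H(c|a)]+H(b|a)+H(c|b)$$

is a sum of three nonnegative terms. We may assume $G\le4\log\ell$, since otherwise the upper bound in (3) already holds. Set $\delta=4(G+1)/\ell$ and $t_0=2\log(1/\delta)$. For large $d$, $\delta$ is small and $t_0\le\ell/4$. For $0\le t\le t_0$ choose

$$\mathcal A(a)=\{b:P(b|a)\ge2^{-t}\},\qquad\mathcal B(b)=\{c:P(c|b)\ge d^{-1/4}\}.$$

We may then take $L_1=2^t$, and $|\mathcal C(a)|\le\sqrt d$. Markov's inequality gives $\epsilon_2\le4H(c|b)/\ell\le\delta$. Also $H(c|a)\le1+\eta\ell/2+(1-\eta)\ell$, which gives $\eta\le\delta$. Equation (13) therefore yields $\epsilon_1(t)\ge1-3\sqrt\delta-\delta\,2^{t/2}$.

Since $\epsilon_1(t)$ is the probability that $-\log P(b|a)$ exceeds $t$, for large $d$ we have

$$H(b|a)\ge\int_0^{t_0}\epsilon_1(t)\,dt\ge t_0-3t_0\sqrt\delta-\frac2{\ln2}\ge t_0-3. \tag{15}$$

Exchanging the two thresholds and using the other term of the minimum in (13) gives $H(c|b)\ge t_0-3$ in the same way. Consequently
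$$G\ge4\log\ell-4\log(4G+4)-6\ge4\log\ell-4\log\log\ell-O(1),$$
which completes the proof of (3).

In the constructions above, $Q_1$ and $Q_2$ have many more outcomes than $Q_3$. We now remove that freedom and adopt exactly the protocol of Ref. [4]. One nondegenerate observable of a maximally mixed $D$-level system is recorded without binning, and the evolution is $e^{-i\theta\mathcal H}$. Let $H(\theta)$ be the conditional entropy of two readings separated by $\theta$. We show that there are Hamiltonians for which, uniformly in $\theta$ as $D\to\infty$,

$$\frac{H(\theta)}{\log D}\to\min\Big\{\frac{g(\theta)}3,\,1\Big\},\qquad g(\theta)=(1-\cos\theta)(3-\cos\theta). \tag{16}$$

Consider first a unit $\mathbb C^2\otimes\mathbb C^k$ with basis labels $(\sigma,t)$, where $\sigma=0,1$ and $t=1,\dots,k$. Let $\Pi$ project onto the uniform vector of $\mathbb C^k$, and put $h=\sigma_x\otimes\Pi$, so that

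$$e^{-i\theta h}=I+(\cos\theta-1)\,I\otimes\Pi-i\sin\theta\;\sigma_x\otimes\Pi.$$

For a prime $p>k$, attach to the labels the following matrices over $\mathbb F_p$, which come from the two rulings of a hyperbolic quadric:

$$m(0,t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad m(1,t)=\begin{pmatrix}0&t\\t^{-1}&0\end{pmatrix}. \tag{17}$$

Two distinct labels give a difference of rank 2 if their values of $\sigma$ agree, and of rank 1 otherwise. The mean rank of the difference between two readings is therefore

$$k^{-1}\big[\sin^2\theta+2(1-k^{-1})(1-\cos\theta)^2\big].$$

This is at most $8/k$ and lies within $8/k^2$ of $g(\theta)/k$.

Take $N=k^3$ independent units and put $R=3k^2$. For a string $a$ of labels, let $m(a)$ be the block diagonal matrix formed from (17). For two readings $a,b$, the rank $J$ of $m(b)-m(a)$ is a sum of $N$ independent variables in $[0,2]$. Its mean is within $8k$ of $k^2g(\theta)$, and its variance is at most $16k^2$. Hence

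$$\Big|\frac{\langle\min(J,R)\rangle}R-\min\Big\{\frac{g(\theta)}3,1\Big\}\Big|\le\frac4k. \tag{18}$$

Next compress to $R\times R$ matrices $M_a=\Gamma\,m(a)\,\Gamma'$. For each pair $a\ne b$, the leading minor of $M_b-M_a$ of order $\min(J,R)$ is a nonzero polynomial of degree at most $2R$ in the entries of $\Gamma$ and $\Gamma'$. If $p>2R(2k)^{2N}$, the product of all these polynomials has degree below $p$, so it does not vanish everywhere. We can thus arrange that $M_b-M_a$ has rank $\min(J,R)$ for all pairs.

Adjoin $2R$ systems of $p$ levels each. Let $W_a$ be diagonal in their Fourier basis, with eigenvalues $\exp(2\pi i\,x^TM_ay/p)$ for $x,y\in\mathbb F_p^R$. Between computational states whose labels differ by $(\alpha,\gamma)$, the operator $W_bW_a^\dagger$ has matrix element

$$p^{-2R}\sum_{x,y}\exp\big[2\pi i\,(x^TMy+x^T\alpha+y^T\gamma)/p\big],\qquad M=M_b-M_a.$$

The sum over $x$ imposes $My=-\alpha$. If $M$ has rank $j$, the result has modulus $p^{-j}$ when $\alpha\in\operatorname{im}M$ and $\gamma\in\operatorname{im}M^T$, and it vanishes otherwise. Each computational state is thus spread uniformly over $p^{2j}$ states.

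Put $W=\sum_a|a\rangle\langle a|\otimes W_a$ and $\mathcal H=W(\sum_ih_i\otimes I)W^\dagger$, and measure the full computational basis. The $(b,a)$ block of $e^{-i\theta\mathcal H}$ is $W_bW_a^\dagger$ times the transition amplitude of the $N$ units. By the chain rule,

$$H(\theta)=H(b|a)+2\langle\min(J,R)\rangle\log p. \tag{19}$$

The dimension is $D_0=(2k)^Np^{2R}$, and $H(b|a)\le N\log(2k)$ does not depend on $p$. As $p\to\infty$, the ratio $H(\theta)/\log D_0$ therefore tends uniformly to $\langle\min(J,R)\rangle/R$.

For general $D$, take the largest prime with $D_0\le D$ and leave the remaining levels idle. This multiplies $H(\theta)$ by $D_0/D$, which tends to 1 at fixed $k$ by the prime number theorem. Letting $k$ grow sufficiently slowly with $D$ in (18) proves (16).

With $n$ equally spaced readings and total angle $\pi/2$, the information deficit $\mathcal D_n=-\Delta_n/\log D$ of Ref. [4] consequently satisfies

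$$\mathcal D_n\to-1+\frac{n-1}3\,g\Big(\frac\pi{2n-2}\Big). \tag{20}$$

In particular,
$$\mathcal D_3\to-\tfrac43(\sqrt2-1)\approx-0.552,\qquad \mathcal D_4\to\tfrac{11}4-2\sqrt3\approx-0.714.$$
An entropy growing quadratically in time could give at best $\mathcal D_3=-1/2$. The larger violation arises because $g(\theta)=\theta^2+\theta^4/6+\cdots$ grows faster than that.

Both constructions have spatial counterparts. Measuring $X_a\otimes Y_b^T$ on the state $D^{-1/2}\sum_i|ii\rangle$ reproduces (2). In the BC inequality $H(A|B)\le H(A|B')+H(B'|A')+H(A'|B)$, choose $B=Q_1$, $A'=B'=Q_2$ and $A=Q_3$. The violation is then at least $\log d-5\log\log d-O(1)$, where $d$ is the number of outcomes of $A$ and $\log d$ is the algebraic maximum. Alternatively, the four readings in (20) give a violation of $(0.714\ldots-o(1))\log D$ with four nondegenerate measurements in local dimension $D$.

In conclusion, three measurements on a maximally mixed state can violate the entropic LG inequality to within $\Theta(\log\log d)$ bits of its algebraic maximum, and no closer. The fading of the relative violation at large spin is a property of the rotor. It does not follow from large dimension or from the absence of purity, even when a single nondegenerate observable is recorded throughout.

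Two questions remain open. We have located the coefficient of $\log\log d$ only between 4 and 5. We also do not claim that (20) is optimal, and we do not know whether $\mathcal D_3$ can approach $-1$ when all three measurements are nondegenerate.

---

[1] A. J. Leggett and A. Garg, Phys. Rev. Lett. **54**, 857 (1985).

[2] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **61**, 662 (1988).

[3] F. Morikoshi, Phys. Rev. A **73**, 052308 (2006).

[4] A. R. Usha Devi, H. S. Karthik, Sudha, and A. K. Rajagopal, arXiv:1208.4491.

[5] H. Katiyar, A. Shukla, K. R. K. Rao, and T. S. Mahesh, arXiv:1210.1970.

[6] Q.-H. Cai, X.-H. Yu, M.-C. Yang, A.-X. Liu, and C.-F. Qiao, arXiv:2505.13162.

[7] C. Budroni and C. Emary, arXiv:1309.3678.

[8] R. Chaves and T. Fritz, Phys. Rev. A **85**, 032113 (2012).

[9] R. Chaves and C. Budroni, arXiv:1601.07555.

[10] Choose unitaries $U_k$ such that $U_kXU_k^\dagger$ is diagonal for every projector $X$ of the $k$th measurement. Take $n$ copies of the Hilbert space. Let one time step move the content of register $k$ to register $k+1$ while applying $U_{k+1}U_k^\dagger$, with indices modulo $n$. Like any finite-dimensional unitary, this step is generated by a time-independent Hamiltonian. At the $k$th time, measure the computational basis and retain only the corresponding bin of register $k$. Referred to the first time, that bin has projector $U_1XU_1^\dagger$ on register 1, so all the probabilities (2) are reproduced.

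[11] R. Chaves, arXiv:1301.5714.

[12] R. H. F. Denniston, J. Combin. Theory **6**, 317 (1969).
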